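# Borel Summability of Renormalized Perturbation Theory for the Stochastic $\Phi^3_d$ Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dappiaggi, Drago, Rinaldi and Zambotti construct the correlation functions of the stochastic heat equation with cubic non-linearity as formal power series in the coupling constant. We prove that, on the torus, over any finite time interval and in the whole subcritical range $d\le3$, these series are Borel summable. For every positive value of the coupling constant their sums are the correlation functions of the non-perturbative solution. The proof rests on a summability criterion on Wiener space and uses no cluster expansion.

## 1. Introduction

The equation
$$\partial_t\psi=\Delta\psi-\lambda\psi^3+\xi,$$
with $\xi$ a space-time white noise, is called the stochastic $\Phi^3_d$ model in [DDRZ] and the dynamical $\Phi^4_d$ model elsewhere. For $d\le3$ it has two rigorous theories. The pathwise one [H, GIP, CC, MW] produces a renormalized solution, but no formula for its moments. The algebraic and microlocal one [DDRZ, Thms. 3.1 and 4.4, Sec. 6] produces all correlation functions, but only as formal power series in $\lambda$.

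The authors of [DDRZ] note that their method gives no information on convergence. In their introductory elliptic example they also state the expectation that the coefficients are the derivatives at $\lambda=0$ of the true expectation values. Our goal is to settle both points for the parabolic equation. For $d\le3$ we prove in Theorem 2.1 that

1. the correlation functions of the solution extend holomorphically to the half-plane $\operatorname{Re}\lambda>0$;
2. the renormalized series is their Taylor series at $0^+$, with remainder of order $C^NN!\,|\lambda|^N$;
3. the Borel sum of the series equals the correlation function on the whole half-plane.

The factor $N!$ cannot be improved in general, see Proposition 5.3.

### 1.1 The viewpoint from quantum field theory

Borel summability of the Euclidean measures at small coupling is due to Eckmann, Magnen and Sénéor [EMS] for $d=2$ and to Magnen and Sénéor [MS] for $d=3$. These theorems hold in infinite volume. They start from a Gibbs weight in which $\lambda$ appears explicitly, and they do not concern the dynamics.

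By stochastic quantization, Shen, Zhu and Zhu [SZZ] proved that the expansion of the $\Phi^4_2$ measure is asymptotic. Berglund and Klose [BK] revisited Borel summability for the $\Phi^4_3$ partition function, assuming analyticity and a moment bound. For some finite-dimensional diffusions, small-time expansions are known to be Borel summable [AS]. We know of no earlier proof of Borel summability for the time-dependent correlation functions of a singular stochastic PDE of this type.

### 1.2 The viewpoint from probability theory

Put $\lambda=z^2$. Then $z\psi$ solves the equation with unit coupling and noise $z\xi$. One cannot simply take $z$ complex, because the cubic term is not dissipative on complex fields.

We use Girsanov's theorem to replace $z\xi$ by $z(\xi+a)+h+z^2k$, where now $\xi$ is confined to a set on which the enhanced noise is bounded. The term $za$ is small. The large fluctuations are carried by $h$, which remains real when $z$ becomes complex. The *corrector* $k$ prevents blow-up, and it is small enough, relative to $h$, for the Girsanov weight to remain integrable up to $|\arg\lambda|=\pi/2$.

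Several ingredients come from elsewhere. The drifts $a$ and $h$ are multiples of Föllmer drifts [F]. Stabilizing a complex diffusion at the price of a complex weight is the "drift gauge" of Deuar and Drummond [DD]. Absorbing regular terms of $\Phi^4_3$ into a Girsanov drift is in the spirit of [BG]. We use the exponential transformation of Jagannath and Perkowski [JP], and frequency cut-offs depending on the size of the solution as in [GH].

The paper is organized as follows. Section 2 contains the setting, the main theorem and the analytic tools. In Section 3 we prove the summability criterion, and in Section 4 we construct the corrector. Section 5 applies both to the model. The appendices collect results on paraproducts and on Gevrey expansions.

## 2. General Framework

Fix $d\in\{1,2,3\}$, $T>0$ and $\mu\ge0$, and let $L=\partial_t-\Delta+\mu$ on $[0,T]\times\mathbb T^d$, where $\mathbb T=\mathbb R/\mathbb Z$. Inverses of parabolic operators are taken with zero initial condition. We write $\mathcal C^\beta=B^\beta_{\infty,\infty}$, $\rho_\varepsilon=e^{\varepsilon(\Delta-1)}$ and
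$$\alpha=\tfrac8{15},\qquad s=\tfrac98 .$$
The regularized equation is
$$L\psi_\varepsilon=-\lambda\psi_\varepsilon^3+\big(3\lambda\mathfrak a_\varepsilon-3\lambda^2\mathfrak b_\varepsilon+\lambda m(\lambda)\big)\psi_\varepsilon+J+\rho_\varepsilon\xi,\qquad\psi_\varepsilon(0)=\rho_\varepsilon\psi^{\rm in}.\tag{2.1}$$
Here $\mathfrak a_\varepsilon,\mathfrak b_\varepsilon$ are the usual counterterms, recalled in Section 5.1. The other data are real and deterministic: $J$ is smooth, $m$ is a polynomial in $\lambda$ whose coefficients are smooth functions on $[0,T]\times\mathbb T^d$, and $\psi^{\rm in}\in\mathcal C^{-\alpha_0}$ for some $\alpha_0<\alpha$. Since $\alpha>1/2$, typical values of the solution are allowed as initial data.

For $\lambda>0$, $\psi_\varepsilon$ converges in probability in $\mathcal W=C([0,T];H^{-1})$ to a limit $\psi$. This is well known [H, MW], and it is reproved in Section 5.2. Let $f_1,\dots,f_n$ be real continuous linear functionals on $\mathcal W$, for instance test functions in space-time or at fixed times, and set
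$$\omega_n(\lambda)=\mathbb E[\psi(f_1)\cdots\psi(f_n)].$$
Let $\sum_j\lambda^jF_{j,\varepsilon}$ be the formal power series solving (2.1). The renormalized perturbative coefficients are
$$\omega_{n,j}=\lim_{\varepsilon\to0}\sum_{j_1+\dots+j_n=j}\mathbb E[F_{j_1,\varepsilon}(f_1)\cdots F_{j_n,\varepsilon}(f_n)].\tag{2.2}$$

**Theorem 2.1.** *The moments $\omega_n(\lambda)$ and the limits (2.2) exist. Moreover:*

1. *The function $\omega_n$ extends holomorphically to $\{\operatorname{Re}\lambda>0\}$.*
2. *For every $R>0$ there is $C$ such that, whenever $\operatorname{Re}\lambda^{-1}>R^{-1}$ and $N\ge0$,*
$$\Big|\omega_n(\lambda)-\sum_{j<N}\omega_{n,j}\lambda^j\Big|\le C^{N+1}N!\,|\lambda|^N.\tag{2.3}$$
*In particular $\partial_\lambda^j\omega_n(0^+)=j!\,\omega_{n,j}$.*
3. *The series $\mathscr B_n(u)=\sum_j\omega_{n,j}u^j/j!$ converges near $0$ and continues analytically to a neighbourhood of $[0,\infty)$ of uniform width. On $[0,\infty)$ it is $O(e^{\delta u})$ for every $\delta>0$, and*
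$$\omega_n(\lambda)=\frac1\lambda\int_0^\infty e^{-u/\lambda}\mathscr B_n(u)\,du\qquad\text{whenever }\operatorname{Re}\lambda>0 .$$

**Remark 2.2.** By Wick's theorem, the expectations in (2.2) are the regularized products $\cdot_{Q_\varepsilon}$ and $\bullet_{Q_\varepsilon}$ of [DDRZ, Sec. 2]. They are evaluated at the configuration $\varphi$ with $L\varphi=J$ and $\varphi(0)=\rho_\varepsilon\psi^{\rm in}$. The torus and the initial time serve as infrared cut-off. The counterterms select extensions of the kernels $P^2$ and $P\cdot Q^2$ of [DDRZ, Sec. 6], and $m$ accounts for finite changes of these extensions. Some restriction of this kind is needed, since an arbitrary new renormalization constant at each order would allow arbitrary growth of the coefficients.

**Remark 2.3.** The constants depend on $T$ and on the volume. We make no claim about infinite time, infinite volume or elliptic equations.

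### Analytic Tools

Space-time norms are taken over $(0,t)\times\mathbb T^d$, with constants uniform in $t\le T$. We write $\|\cdot\|_p$ for the space-time $L^p$ norm and $\mathsf t$ for the time variable. Set
$$\|f\|_{\mathcal K^\beta}^2=\int_0^t\sum_{y\in\mathbb Z^d}\big(\langle y\rangle+r^{-1/2}\big)^{2\beta}|\hat f(r,y)|^2dr,\qquad\mathcal X=L^6\cap\mathcal K^s,\qquad\mathcal Y=L^3B^{-\alpha}_{3,\infty}.$$
For $\Lambda\ge1$ let $[f]_\Lambda=\|f\|_6+\Lambda^{-s}\|f\|_{\mathcal K^s}$. If $f=f_1+f_2$, then splitting according to whether $\langle y\rangle+r^{-1/2}\le\Lambda$ gives
$$\|f\|_{\mathcal K^s}\le\Lambda^s\|f\|_2+\|f_1\|_{\mathcal K^s}+\Lambda^{s-2}\|f_2\|_{\mathcal K^2}.\tag{2.4}$$

**Lemma 2.4.** *The operator $L^{-1}$ is bounded between the following spaces:*
$$L^2\to L^6\cap\mathcal K^2,\quad L^{3/2}\to L^3,\quad L^3B^{-\alpha-5/8}_{3,\infty}\to L^6,\quad\mathcal Y\to\mathcal K^{4/3},\quad L^2+\mathcal Y\to C([0,t];L^2).$$
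*The norm of $(L+\nu)^{-1}:L^2+\mathcal Y\to\mathcal X$ tends to $0$ as $\nu\to\infty$.*

*Proof.* The heat kernel lies in $L^{3/2}$, so Young's inequality gives $L^2\to L^6$ and $L^{3/2}\to L^3$. Bernstein's inequality in space and Young's in time give $\|L^{-1}\Delta_if\|_6\lesssim2^{i/2-5i/3}\|\Delta_if\|_3$. This yields the third bound, since $\alpha+5/8<7/6$.

For $0<\beta\le2$, $L^{-1}$ maps $L^2H^{\beta-2}$ to $L^2H^\beta$, and
$$r^{-\beta/2}\|L^{-1}f(r)\|_{L^2}\lesssim\int_0^1(1-u)^{\beta/2-1}\|f(ur)\|_{H^{\beta-2}}\,du .$$
By Minkowski's inequality it therefore maps $L^2H^{\beta-2}$ to $\mathcal K^\beta$. Since $\mathcal Y\subset L^2H^{-2/3}$, this and the usual energy estimate give the remaining bounds.

All bounds hold uniformly for $L+\nu$, $\nu\ge0$, and those with target $L^6$ tend to $0$ by dominated convergence. Interpolating between $L^2$ and $\mathcal K^{4/3}$ concludes the proof. ∎

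**Lemma 2.5.** *Let $A$ and $B$ have norm at most one in $L^\infty\mathcal C^{-\alpha}$ and $L^\infty\mathcal C^{-1/20}$ respectively. Then*
$$\|(f_1f_2)\prec A\|_{\mathcal Y}\lesssim[f_1]_\Lambda[f_2]_\Lambda,\qquad\|(f_1f_2)\succeq A\|_2\lesssim\Lambda^{s/2}[f_1]_\Lambda[f_2]_\Lambda,$$
$$\|\nabla f\prec B\|_{\mathcal Y}+\|(\mathsf t^{-s/4}f)\prec A\|_{\mathcal Y}\lesssim\Lambda^{s/2}[f]_\Lambda,$$
$$\|\nabla f\succeq B\|_2+\|(\mathsf t^{-s/4}f)\succeq A\|_2+\|\mathsf t^{-s/2}f\|_2\lesssim\Lambda^s[f]_\Lambda .$$

*Proof.* Hölder's inequality gives
$$\|f\|_{L^3B^{s/2}_{3,\infty}}+\|\mathsf t^{-s/4}f\|_3\lesssim\|f\|_6^{1/2}\|f\|_{\mathcal K^s}^{1/2},\qquad\|\mathsf t^{-s/4}f\|_{L^2H^{s/2}}\lesssim\|f\|_{\mathcal K^s}.$$
By the Leibniz rule, $\|f_1f_2\|_{L^2B^{s/2}_{2,\infty}}\lesssim\Lambda^{s/2}[f_1]_\Lambda[f_2]_\Lambda$. Now apply (A1), using $s/2>\alpha$, $s-1>1/20$ and $s/2-1-1/20>-\alpha$. ∎

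**Lemma 2.6.** *For complex $\mathcal V\in L^3$, the operator $\mathcal R[\mathcal V]=(L+\mathcal V)^{-1}:L^2\to L^6$ exists and depends holomorphically on $\mathcal V$. If $\operatorname{Re}\mathcal V\ge\mathcal V_0\ge0$, then*
$$|\mathcal R[\mathcal V]f|\le\mathcal R[\mathcal V_0]|f|\le L^{-1}|f|,\qquad\mathcal R[\mathcal V_0]\mathcal V_0\le1 .$$

*Proof.* Multiplication by $\mathcal V$ maps $L^6$ to $L^2$. After conjugation with $e^{-\nu\mathsf t}$, Lemma 2.4 gives a convergent Neumann series. The inequalities follow from the Feynman–Kac formula for smooth data, and by approximation in general. ∎

## 3. A Summability Criterion on Wiener Space

Let $\Omega=C([0,T];H^{-2})$ be the canonical space of the cylindrical Wiener process, with its completed filtration $(\mathcal F_t)$. We identify a path with its time derivative $\xi$. Let $\mathcal H=L^2((0,T)\times\mathbb T^d;\mathbb R)$. On $\mathcal H_{\mathbb C}$, $\|\cdot\|$ is the Hermitian norm, while $\langle\cdot,\cdot\rangle$ is *bilinear*.

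For progressive $\theta$ we write $\xi(\theta)$ for the Itô integral and $\mathcal E(\theta)=\exp(\xi(\theta)-\frac12\langle\theta,\theta\rangle)$. If $\theta$ is real and $\|\theta\|$ is bounded, Girsanov's theorem reads
$$\mathbb E[\phi(\xi)]=\mathbb E[\mathcal E(-\theta)\,\phi(\xi+\theta)].\tag{3.1}$$

**Definition 3.1.** A family $(\mathcal O_z)_{z>0}$ of real Borel functions on $\Omega$ is *correctable* if there is $c_0\in(0,1]$ with the following property. For all $R\ge1$ and $\eta>0$ there are an event $K$ with $\mathbb P(K^c)\le\eta/2$, a constant $C$, and measurable maps
$$k(z,\xi,a,h)\in\mathcal H_{\mathbb C},\qquad\widetilde{\mathcal O}(z,\xi,a,h)\in\mathbb C,$$
defined for $\xi\in\Omega$, $a,h\in\mathcal H$ and complex $z$ with $|z|^2<R$, $|z|\|a\|<c_0$, such that:

1. both maps are holomorphic in $z$ and real for real $z$;
2. the restriction of $k$ to $[0,t]$ depends only on $z$ and on the restrictions of $\xi,a,h$ to $[0,t]$;
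3. $\|k\|\le\eta\|h\|+C$ and $|\widetilde{\mathcal O}|\le C(1+\|h\|)^C$;
4. for $z>0$ and $\xi\in K$, one has $\mathcal O_z(\xi+a+z^{-1}h+zk)=\widetilde{\mathcal O}$.

Let $\Sigma_R=\{z:\operatorname{Re}z>0,\ \operatorname{Re}z^{-2}>R^{-1}\}$.

**Theorem 3.2.** *If $(\mathcal O_z)$ is correctable, then each $\mathcal O_z$ is integrable and $G(z)=\mathbb E[\mathcal O_z]$ extends holomorphically to $\{|\arg z|<\pi/4\}$. There are numbers $g_j$ such that, for every $R$,*
$$\Big|G(z)-\sum_{j<N}g_jz^j\Big|\le C_R^{N+1}N^{N/2}|z|^N,\qquad z\in\Sigma_R,\ N\ge0.\tag{3.2}$$

*Proof.* We divide the proof in four steps. Fix $R\ge1$, put $\eta=c_0^2/(2048R)$ and take $K,k,\widetilde{\mathcal O}$ from Definition 3.1. For $0<r\le\sqrt R$ set
$$\ell=c_0/r,\qquad\sigma=8R/r,\qquad\Sigma_{R,r}=\Sigma_R\cap\{r/4<|z|<r\}.$$
The constants below do not depend on $r$.

**Step 1: the two drifts.** Let
$$\pi_t=\mathbb P(K|\mathcal F_t),\qquad K'=\{\inf_{t\le T}\pi_t\ge1-\eta\},\qquad\pi'_t=\mathbb P(K'|\mathcal F_t).$$
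Then $K'\subset K$ almost surely, and Doob's inequality gives $\pi'_0\ge1/2$. By martingale representation there are real progressive $\beta,\beta'$ such that $\pi_t=\pi_0\mathcal E(-\beta1_{[0,t]})$ and $\pi'_t=\pi'_0\mathcal E(-\beta'1_{[0,t]})$, up to the first zero of the respective martingale. That zero occurs exactly when the $L^2$ norm of the corresponding integrand explodes.

Let $\tau$ be the first time at which $\|\beta'1_{[0,t]}\|=\ell$, with $\tau=\infty$ if there is none, and put $a=\beta'1_{[0,\tau]}$. Then $\pi'_{\tau\wedge T}>0$. Consequently, almost surely,
$$\xi\in K\ \text{ on }\{\tau=\infty\},\qquad\pi_\tau\ge1-\eta\ \text{ on }\{\tau\le T\}.$$
Since $\mathcal E(-a)\le1/\pi'_0\le2$ and $\mathcal E(-a)^{1/2}=\mathcal E(-a/2)e^{-\|a\|^2/8}$, we have
$$\mathbb E[\mathcal E(-a)^2;\|a\|\ge x]\le2^{3/2}e^{-x^2/8},\qquad x\ge0.\tag{3.3}$$

Next let $\gamma=\beta1_{(\tau,T]}$ and $S=\|\gamma\|^2\in[0,\infty]$. Then $\{S<\infty\}\subset K$ almost surely. For $j\ge0$ let $\gamma_j$ be $\gamma$, switched off once its squared norm reaches $j+1$. Set
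$$h_j=\sigma\gamma_j,\qquad k_j=k(z,\xi,a,h_j),\qquad\widetilde{\mathcal O}_j=\widetilde{\mathcal O}(z,\xi,a,h_j),\qquad\theta_j=a+z^{-1}h_j+zk_j .$$
These are defined for $0<|z|<r$, and $k_j$ has a progressive version by property 2.

**Step 2: the complex weight.** Let $z\in\Sigma_{R,r}$ and drop the index $j$. As $\langle a,h\rangle=0$,
$$\mathcal E(-\theta)=\mathcal E(-a)\exp\Big(-\frac\sigma z\xi(\gamma)-\frac{\|h\|^2}{2z^2}\Big)\exp\Big(-\xi(zk)-\frac{z^2}2\langle k,k\rangle-\langle za+h,k\rangle\Big).$$
On $\{\tau\le T\}$ we have $\mathcal E(-\gamma)\le1/\pi_\tau\le e^{2\eta}$. This is the pathwise bound
$$-\xi(\gamma)\le2\eta+\frac{\|h\|^2}{2\sigma^2}.$$
Since $\operatorname{Re}z^{-1}>0$ and $\sigma|z|>2R$, the real part of the first exponent is at most
$$\frac{2\eta\sigma}{|z|}+\frac{\|h\|^2}{2\sigma|z|}-\frac{\|h\|^2}{2R}\le\frac{\ell^2}{32}-\frac{\|h\|^2}{4R}.$$

The modulus of the last factor is at most
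$$\mathcal E(-2\operatorname{Re}(zk))^{1/2}\exp\big(\tfrac32R\|k\|^2+(1+\|h\|)\|k\|\big).$$
By property 3, the exponent here is at most $\|h\|^2/(32R)+C(1+\|h\|)$. Therefore
$$(1+|\widetilde{\mathcal O}|)\,|\mathcal E(-\theta)|\le C\,\mathcal E(-a)\,\mathcal E(-2\operatorname{Re}(zk))^{1/2}\exp\Big(\frac{\ell^2}{32}-\frac{\|h\|^2}{8R}\Big).$$
On $\{S\ge j\}$ we have $\|h_j\|^2/(8R)\ge8j$. The Cauchy–Schwarz inequality and (3.3) with $x=\ell$ give
$$\mathbb E\big[(1+|\widetilde{\mathcal O}_j|)\,|\mathcal E(-\theta_j)|\,;\ \tau\le T,\ S\ge j\big]\le Ce^{-\ell^2/32-8j}.\tag{3.4}$$

**Step 3: representation and continuation.** Let $\Omega_*=\{\tau=\infty\}$ and $\Omega_j=\{\tau\le T,\ j\le S<j+1\}$. Define $k_*,\widetilde{\mathcal O}_*,\theta_*$ as in Step 1, with $h=0$.

For real $z\in(r/4,r)$, apply (3.1) to $\theta_i$ and a bounded $\phi$. On $\Omega_*$ we have $\theta_i=\theta_*$, and on $\Omega_j$ with $j\le i$ we have $\theta_i=\theta_j$. The Itô integrals agree there too, by locality. The contribution of the remaining event tends to $0$ as $i\to\infty$, by (3.4). Thus
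$$\mathbb E[\phi]=\sum_{j\in\{*,0,1,\dots\}}\mathbb E[\mathcal E(-\theta_j)\,\phi(\xi+\theta_j);\Omega_j].\tag{3.5}$$
By monotone convergence this holds for all Borel $\phi\ge0$. All events in the sum lie in $K$, up to null sets. Hence property 4 and (3.4) show that $\mathcal O_z$ is integrable, with
$$G(z)=G^r(z)+\sum_{j\ge0}\mathbb E[\mathcal E(-\theta_j)\widetilde{\mathcal O}_j;\Omega_j],\qquad G^r(z)=\mathbb E[\mathcal E(-\theta_*)\widetilde{\mathcal O}_*;\Omega_*].\tag{3.6}$$

For fixed $j$, the quantities $k_j$ and $\widetilde{\mathcal O}_j$ are holomorphic and deterministically bounded on $|z|<r$. So $\xi(k_j)$ is holomorphic with values in every $L^p(\Omega)$, $p<\infty$, and has uniformly bounded exponential moments. It follows that each term of the sum in (3.6) is holomorphic on $0<|z|<r$, and that $G^r$ is holomorphic on $|z|<r$.

By (3.4), formula (3.6) extends $G$ holomorphically to $\Sigma_{R,r}$, where
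$$|G-G^r|\le Ce^{-c_0^2/(32r^2)}.\tag{3.7}$$
A non-empty intersection of two sets $\Sigma_{R,r}$ is connected and contains a real interval. The extensions therefore agree, and define $G$ on $\Sigma_R$.

**Step 4: the expansion.** On $|z|<r$, the estimate of the last factor in Step 2 bounds the integrand of $G^r$ by $C\mathcal E(-a)\mathcal E(-2\operatorname{Re}(zk_*))^{1/2}$. Hence $|G^r|\le C$.

If $2r\le\sqrt R$, the event $\Omega_*$ belonging to $2r$ is $\{\|a\|<\ell/2\}$, and on it the integrands of $G^r$ and $G^{2r}$ agree. By (3.3),
$$|G^r-G^{2r}|\le Ce^{-c_0^2/(64r^2)}\qquad\text{on }|z|<r.\tag{3.8}$$
Lemma B.1 turns (3.7) and (3.8) into (3.2) on $\Sigma_{R/4}$. Since $R$ is arbitrary and asymptotic coefficients are unique, the theorem follows. ∎

## 4. Construction of the Corrector

This section is deterministic. In Section 5 we reduce (2.1), with an additional source $z^{-1}g$, to
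$$Lv+E^{-2}v^3=zA_2v^2+z^2(\mathcal Dv+A_0)+Eg,\qquad v(0)=0,\tag{4.1}$$
where
$$E=e^{z^2\vartheta},\qquad\mathcal Dv=B\cdot\nabla v+\mathsf t^{-s/4}A_1v+\mathsf t^{-s/2}A_3v .$$
The coefficients $\mathbf A=(\vartheta,A_0,A_1,A_2,A_3,B)$ are measured in the spaces
$$\vartheta,A_3\in L^\infty,\qquad A_0,A_1,A_2\in L^\infty\mathcal C^{-\alpha},\qquad B\in L^\infty\mathcal C^{-1/20}.$$
By Lemma 2.5, for $v\in\mathcal X$ and $g\in L^2$ all products in (4.1) are defined in $L^2+\mathcal Y$.

**Lemma 4.1.** *Fix $z$. Let $v_\varepsilon,v\in\mathcal X$ solve (4.1) with data $(\mathbf A_\varepsilon,g_\varepsilon)$ and $(\mathbf A,g)$. If $\mathbf A_\varepsilon\to\mathbf A$, and $g_\varepsilon\to g$ in $L^2$, then $v_\varepsilon\to v$ in $\mathcal X\cap C([0,T];L^2)$.*

*Proof.* Let $u=v_\varepsilon-v$, and consider an interval $(0,t)$ on which $\|u\|_{\mathcal X}\le1$. There $Lu=\mathcal T_\varepsilon u+o(1)$ in $L^2+\mathcal Y$. The linear maps $\mathcal T_\varepsilon:\mathcal X\to L^2+\mathcal Y$ are uniformly bounded and commute with functions of time. Multiplying by $e^{-\nu\mathsf t}$, with $\nu$ large and fixed, Lemma 2.4 gives $\|u\|_{\mathcal X}=o(1)$, uniformly in such $t$. The norm over $(0,t)$ is continuous in $t$, so for small $\varepsilon$ we can take $t=T$. The last mapping property in Lemma 2.4 gives uniform convergence in $L^2$. ∎

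**Theorem 4.2.** *There are $c_0\in(0,1]$ and $C_*$, depending only on $T$ and $\mu$, with the following property. Let $\mathbf A(z)$ be holomorphic and bounded on $|z|^2<R$, real for real $z$, with $\|\vartheta\|_\infty\le\delta$ for some $\delta\in(0,1/R]$. For $a,h\in\mathcal H$, $|z|^2<R$ and $|z|\|a\|<c_0$, there are $v\in\mathcal X$ and $k\in\mathcal H_{\mathbb C}$ such that $v$ solves (4.1) with*
$$g=za+h+z^2k,$$
*and*
$$\|k\|\le C_*\delta\|h\|+C,\qquad\sup_{t\le T}\|v(t)\|_{L^2}\le C(1+\|h\|).$$
*The constant $C$ depends only on $T,\mu,R,\delta$ and the bound on $\mathbf A$. The pair $(v,k)$ is holomorphic in $z$, real for real $z$, and a measurable, non-anticipative function of $(\mathbf A,a,h)$.*

*Proof.* We construct $v=U+zw$ with $w=w_1+zw_2$. The terms $U$ and $w_1$ solve the equation up to errors of order $z^2$, and $w_2$ removes the part of these errors which is not square integrable. Put
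$$\Lambda(t)=\big(\Lambda_0^3+\|h1_{[0,t]}\|\big)^{1/3},\qquad\Lambda_0\ge1 .$$
Estimates are made on an arbitrary interval $(0,t)$, with $\Lambda=\Lambda(t)$. Implicit constants do not depend on $\Lambda_0$, which is chosen in Step 3.

**Step 1: the background field.** By monotonicity, $LU_0+U_0^3=h$ has a unique real solution in $L^6$ with $U_0(0)=0$. Testing with $U_0^3$ gives $\|U_0\|_6\le\Lambda$. Let $\mathcal R_0=\mathcal R[3U_0^2]$. The function $U=U_0+V$ solves
$$LU+U^3=za+h\tag{4.2}$$
if $V=\mathcal R_0(za-3U_0V^2-V^3)$.

Since $\mathcal R_0$ is a positive operator, the Cauchy–Schwarz inequality and Lemma 2.6 give
$$|\mathcal R_0(U_0f)|^2\le\mathcal R_0(U_0^2)\,\mathcal R_0(|f|^2)\le L^{-1}|f|^2 .$$
By Lemma 2.4, $\|\mathcal R_0(U_0f)\|_6\lesssim\|f\|_3$ and $\|\mathcal R_0f\|_6\lesssim\|f\|_2$, uniformly in $h$. So the equation for $V$ is a contraction on the ball $\|V\|_6\le\epsilon_0$, for every sufficiently small $\epsilon_0\le1$ and a corresponding $c_0$. We decrease $\epsilon_0$ in Step 2, in a way depending only on $T$ and $\mu$. From (4.2) and (2.4),
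$$\|U\|_6\le2\Lambda,\qquad\|U\|_{\mathcal K^2}\lesssim\Lambda^3,\qquad[U]_\Lambda\lesssim\Lambda.\tag{4.3}$$
We also have $\operatorname{Re}U^2\ge|U|^2-2|V|^2$, because $U_0$ is real.

**Step 2: the first order.** We solve
$$(L+3U^2)w_1=A_2U^2,\qquad w_1(0)=0,\qquad\text{with }[w_1]_\Lambda\lesssim\Lambda^{7/8}.\tag{4.4}$$
Fix a Littlewood–Paley block $\phi=\Delta_iA_2$, and let $y=\mathcal R[3U^2](\phi U^2)$. We estimate $y$ in two ways.

*Low frequencies.* We have $y=\mathcal R[3U^2+6|V|^2](\phi U^2+6|V|^2y)$. Lemma 2.6 with $\mathcal V_0=3|U|^2$ gives $|y|\le\|\phi\|_\infty+6L^{-1}(|V|^2|y|)$. For small $\epsilon_0$ the last term can be absorbed in $L^6$, so
$$\|y\|_6\lesssim2^{i\alpha}.\tag{4.5}$$

*High frequencies.* For $i\ge0$ write $\phi=\operatorname{div}\Phi$ with $\|\Phi\|_\infty\lesssim2^{i(\alpha-1)}$. Define $\mathsf e\ge0$ by
$$\mathsf e^4=\|y\|_{L^\infty L^4}^4+\|y\nabla y\|_2^2+\|Uy^2\|_2^2 .$$
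It is finite because $Ly\in L^2$. The embedding $L^\infty L^2\cap L^2H^1\subset L^3$, applied to $|y|^2$, gives $\|y\|_6\lesssim\mathsf e$. Test the equation with $|y|^2\bar y$ and take real parts:
$$\mathsf e^4\lesssim\|V\|_6^2\|y\|_6^4+\|\Phi\|_\infty\big\|\nabla(U^2|y|^2\bar y)\big\|_1\lesssim\epsilon_0^2\mathsf e^4+\|\Phi\|_\infty\,\mathsf e^2\big(\|y\nabla U\|_2+\|U^2y\|_2\big).$$
By Cauchy–Schwarz, $\|U^2y\|_2^2\le\|U\|_6^3\|Uy^2\|_2\lesssim\Lambda^3\mathsf e^2$. Integration by parts gives
$$\|y\nabla U\|_2^2\le\|\Delta U\|_2\|Uy^2\|_2+2\|U\nabla U\|_2\|y\nabla y\|_2\lesssim\Lambda^3\mathsf e^2 .$$
Here we used (4.3) and the Gagliardo–Nirenberg inequality $\|\nabla U\|_3^2\lesssim\|U\|_6\|U\|_{L^2H^2}$. For small $\epsilon_0$ we conclude that
$$\|y\|_6\lesssim\mathsf e\lesssim\Lambda^{3/2}2^{i(\alpha-1)}.\tag{4.6}$$

Sum over $i$, using (4.5) for $2^i\le\Lambda^{3/2}$ and (4.6) otherwise. The sum $w_1$ converges in $L^6$, solves the equation in (4.4), and satisfies $\|w_1\|_6\lesssim\Lambda^{3\alpha/2}=\Lambda^{4/5}$. Finally, write
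$$w_1=L^{-1}(U^2\prec A_2)+L^{-1}(U^2\succeq A_2-3U^2w_1).$$
By Lemmas 2.4 and 2.5, the first term is $O(\Lambda^2)$ in $\mathcal K^s$ and the second is $O(\Lambda^{14/5})$ in $\mathcal K^2$. Since $2-s=7/8$, inequality (2.4) proves (4.4).

**Step 3: the rough remainder.** Let $\mathcal Q=A_2w(U+v)+\mathcal Dv+A_0$. Write $\mathcal Q=\mathcal Q^\prec+\mathcal Q^\succeq$, where
$$\mathcal Q^\prec=(w(U+v))\prec A_2+\nabla v\prec B+(\mathsf t^{-s/4}v)\prec A_1+A_0 .$$
Let $\Pi$ act at time $r$ as $\sum_{2^i>\Lambda(r)^{9/5}}\Delta_i$. We solve
$$w_2=L^{-1}\Pi\mathcal Q^\prec.\tag{4.7}$$

We first claim that
$$\|f\|_{\mathcal Y}\le\Lambda^2\ \text{ for all }t\quad\Longrightarrow\quad[L^{-1}\Pi f]_\Lambda\lesssim\Lambda^{7/8}\ \text{ for all }t.\tag{4.8}$$
The $\mathcal K^s$ part is immediate from Lemma 2.4. Since $\frac95\cdot\frac58=s$, the same lemma bounds the $L^6$ norm by $C\|\Lambda(\cdot)^{-s}f\|_{\mathcal Y}$. Split $(0,t)$ into the intervals on which $2^{-l-1}<\Lambda(\cdot)/\Lambda(t)\le2^{-l}$, $l\ge0$. This bounds the last norm by $C\sum_l(2^{-l}\Lambda(t))^{2-s}$, which proves the claim.

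Equip $\mathcal X$ with the equivalent norm $|||w_2|||=\sup_t\Lambda(t)^{-1}[w_2]_{\Lambda(t)}$, the bracket being taken over $(0,t)$. For $w_2,w_2'$ in its unit ball, Lemma 2.5, (4.3) and (4.4) give
$$\|\mathcal Q^\prec(w_2)\|_{\mathcal Y}\lesssim\Lambda^2,\qquad\|\mathcal Q^\prec(w_2)-\mathcal Q^\prec(w_2')\|_{\mathcal Y}\lesssim\Lambda^2|||w_2-w_2'||| .$$
By (4.8), the right-hand side of (4.7) has size and Lipschitz constant $O(\Lambda_0^{-1/8})$ on this ball. We fix $\Lambda_0$ so that it is a contraction. The fixed point satisfies $[w_2]_\Lambda\lesssim\Lambda^{7/8}$.

**Step 4: the corrector.** Define $g$ by (4.1). From (4.2), (4.4) and (4.7),
$$Eg=za+h+(E^{-2}-1)v^3+z^2\mathcal S,\qquad\mathcal S=3U^2w_2+3Uw^2+zw^3-\mathcal Q^\succeq-(1-\Pi)\mathcal Q^\prec .$$
Hence $g=za+h+z^2k$ with
$$k=\frac{E^{-1}-1}{z^2}(za+h)+\frac{E^{-3}-E^{-1}}{z^2}\,v^3+E^{-1}\mathcal S .$$

Take $t=T$. The first three terms of $\mathcal S$ are $O(\Lambda^{23/8})$ in $L^2$. By Lemma 2.5, $\|\mathcal Q^\succeq\|_2\lesssim\Lambda^{41/16}$, while
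$$\|(1-\Pi)\mathcal Q^\prec\|_2\lesssim\Lambda^{9\alpha/5}\Lambda^2=\Lambda^{74/25}.$$
The two quotients in $k$ are holomorphic at $z=0$ and bounded by an absolute multiple of $\delta$. Also $\|v\|_6\le2\Lambda+C\Lambda^{7/8}$. Thus, with an absolute constant $C_*$,
$$\|k\|\le\tfrac12C_*\delta\Lambda^3+C\Lambda^{74/25}.$$
Since $74/25<3$ and $\Lambda^3=\Lambda_0^3+\|h\|$, the bound on $k$ follows. The bound on $v$ follows from $\|Lv\|_{L^2+\mathcal Y}\lesssim\Lambda^3$.

Each object was obtained from a locally uniformly convergent series or iteration of non-anticipative operations, which are holomorphic in $z$ and real for real $z$. As $U_0$ and $\Lambda(\cdot)$ are non-anticipative and independent of $z$, the last assertion follows. ∎

## 5. Application to the $\Phi^3_d$ Model

### 5.1 The transformed equation

Extend $\xi$ to negative times and let $L_1=\partial_t-\Delta+1$. Omitting the index $\varepsilon$, let $X,\Theta,\Upsilon$ be the stationary solutions of
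$$L_1X=\rho_\varepsilon\xi,\qquad L_1\Theta=X_2:=X^2-\mathfrak a,\qquad L_1\Upsilon=X^3-3\mathfrak aX,$$
where $\mathfrak a=\mathbb E[X^2]$, and let $\mathfrak b=3\mathbb E[\Theta\odot X_2]$. With $\kappa=1/100$, the enhanced noise $\mathbb X_\varepsilon$ has the following components.

| component | regularity $\beta$ |
|---|---|
| $X_2$ | $-1-\kappa$ |
| $X$, $\ \Upsilon\odot X_2-\mathfrak bX$ | $-\frac12-\kappa$ |
| $\Upsilon\odot X$, $\ \Theta\odot X_2-\mathfrak b/3$, $\ \nabla\Theta\odot\nabla\Theta-\mathfrak b/3$ | $-\kappa$ |
| $\Upsilon$ | $\frac12-\kappa$ |
| $\Theta$ | $1-\kappa$ |

Its norm is the sum of the $C([0,T];\mathcal C^\beta)$ norms of the components and of the $C^{1/8}([0,T];L^\infty)$ norms of $\Theta$ and $\Upsilon$. We use the following standard result: *$\mathbb X_\varepsilon$ converges in this norm to a limit $\mathbb X$, in $L^p(\mathbb P)$ for all $p<\infty$.* See [CC, MWX], and [JP, BDFT] for the gradient term. These references treat $d=3$, and the same estimates apply for $d\le2$.

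**Proposition 5.1.** *Let $R,M,\delta>0$. To each $\mathbb X_\varepsilon$ of norm at most $M$ one can associate $\Psi(z)\in\mathcal W$ and coefficients $\mathbf A(z)$ such that:*

1. *They are holomorphic in $|z|^2<R$, real for real $z$ and bounded by a constant $C(R,M,\delta)$, with $\|\vartheta\|_\infty\le\delta$. Their construction on $[0,t]$ uses only $\mathbb X_\varepsilon|_{[0,t]}$ and the bound $M$ on that interval.*
2. *They converge, uniformly in $z$, along any convergent sequence of such $\mathbb X_\varepsilon$ with $\varepsilon\to0$.*
3. *Let $z>0$, $\lambda=z^2<R$ and $g\in\mathcal H$. The solution of (2.1) with noise $\xi+z^{-1}g$ satisfies $z\psi_\varepsilon=z\Psi+E^{-1}v$, where $v\in\mathcal X$ solves (4.1) with source $\rho_\varepsilon g$.*

*Proof.* **Step 1: the exponential transformation.** We follow [JP], keeping track of a complex $\lambda$. Call an expression *regular* if it is bounded, and Lipschitz in $\mathbb X_\varepsilon$, on bounded sets of $(\lambda,\mathbb X_\varepsilon)$, with values in $L^\infty\mathcal C^{-\alpha}$ and uniformly in $\varepsilon$. Write $\simeq$ for equality up to regular expressions. All expressions below are entire in $\lambda$. So a regular one which vanishes at $\lambda=0$ is $\lambda$ times a regular one.

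By (A1), $X\Upsilon\simeq0$ and $|\nabla\Theta|^2\simeq\mathfrak b/3$. Writing $\Upsilon^2=2\Upsilon\prec\Upsilon+\Upsilon\odot\Upsilon$, (A2) gives $X\Upsilon^2\simeq0$.

Let $\mathsf E=e^{3\lambda\Theta}$. By (A3) and (A2), $\mathsf E\odot X_2-\lambda\mathfrak b\mathsf E$ obeys the bounds of a regular expression even in $\mathcal C^{-\kappa}$. Then (A2) and (A4) yield
$$\mathsf E(\Upsilon X_2-\mathfrak bX)\simeq\mathsf E\,(\Upsilon\prec X_2)\simeq(\mathsf E\Upsilon)\prec X_2+\lambda\mathfrak b\mathsf E\Upsilon .$$
With $D=3\lambda^2\mathsf E\Upsilon$, define $Y$ by
$$L_1Y=3\lambda^2\mathsf E(\Upsilon X_2-\mathfrak bX-\lambda\mathfrak b\Upsilon)\simeq D\prec X_2,\qquad Y(0)=D(0)\prec\Theta(0).$$
By (A5) and the Schauder estimates, $Y-D\prec\Theta$ is controlled in $L^\infty\mathcal C^{6/5}$. Hence $Y$ is controlled in $L^\infty\mathcal C^{1-\kappa}$, and (A2) gives $\nabla\Theta\cdot\nabla Y\simeq\lambda^2\mathfrak b\mathsf E\Upsilon$.

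Substitute $\psi_\varepsilon=X+\phi$ with $\phi=-\lambda\Upsilon+\mathsf E^{-1}(Y+q)$. The product rule gives
$$\begin{aligned}L_1q={}&\big(9\lambda^2(|\nabla\Theta|^2-\tfrac{\mathfrak b}3)-3\lambda\Theta\big)(Y+q)-6\lambda\nabla\Theta\cdot\nabla q-6\lambda\big(\nabla\Theta\cdot\nabla Y-\lambda^2\mathfrak b\mathsf E\Upsilon\big)\\&+\mathsf E\big[-3\lambda X\phi^2-\lambda\phi^3+(1-\mu+\lambda m)(X+\phi)+J+z^{-1}\rho_\varepsilon g\big].\end{aligned}$$
Apart from the term containing $g$, all coefficients of this polynomial in $(q,\nabla q)$ are regular.

Choose $i_0=i_0(M,\delta)$ such that $\vartheta=3\sum_{i>i_0}\Delta_i\Theta$ has $\|\vartheta\|_\infty\le\delta$. The function $3\Theta-\vartheta$ and its time derivative are smooth in space, with bounds depending on $M$ and $\delta$. With $E=e^{\lambda\vartheta}$, the function $p=E\mathsf E^{-1}q$ therefore solves
$$Lp=\lambda\mathcal N(p)+\tilde J+z^{-1}E\rho_\varepsilon g,\qquad\mathcal N(p)=-E^{-2}p^3+Z_2p^2+B\cdot\nabla p+Z_1p+Z_0 .$$
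Here $\tilde J=J+(1-\mu)X$, the $Z_i$ are regular, and $B$ is controlled in $L^\infty\mathcal C^{-\kappa}$. The initial value $p_0$ is bounded in $\mathcal C^{-\alpha}$, and it converges there because $\alpha_0<\alpha$.

**Step 2: the initial layer.** We solve
$$Lp^*=\lambda1_{[0,t_0]}\mathcal N(p^*)+\tilde J,\qquad p^*(0)=p_0,\tag{5.1}$$
on $[0,T]$, in the norm
$$\sup_{0<t\le T}\Big(t^{\alpha/2}\|p(t)\|_{L^\infty}+\sup_{-\alpha\le\beta\le s}t^{(\alpha+\beta)/2}\|p(t)\|_{\mathcal C^\beta}\Big).$$
The numbers $3\alpha/2$, $\alpha+s/4$ and $(\alpha+s)/2$ are smaller than $5/6$. So on bounded sets $\|\mathcal N(p)(t)\|_{\mathcal C^{-\alpha}}\lesssim t^{-5/6}$, with the corresponding Lipschitz estimate. By the smoothing of the heat semigroup, $L^{-1}(1_{[0,t_0]}\mathcal N(\cdot))$ has size and Lipschitz constant $O(t_0^{1/6})$. Hence (5.1) is a contraction for some $t_0(R,M,\delta)>0$. The solution is holomorphic in $\lambda$ and continuous in the data.

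The function $v=z(p-p^*)$ solves (4.1) with
$$A_0=z1_{(t_0,T]}\mathcal N(p^*),\qquad A_1=\mathsf t^{s/4}(Z_1+2p^*\prec Z_2),$$
$$A_2=Z_2-3E^{-2}p^*,\qquad A_3=\mathsf t^{s/2}\big(2p^*\succeq Z_2-3E^{-2}(p^*)^2\big).$$
These lie in the required spaces because $s>2\alpha$. For fixed $\varepsilon$ the data are smooth in space, so $p$ and $p^*$ are bounded in $C^1$. Thus $Lv\in L^2$ and $v\in\mathcal X$. Setting $\Psi=X-\lambda\Upsilon+\mathsf E^{-1}Y+E^{-1}p^*$ completes the proof. ∎

**Remark 5.2.** Suppose $|\lambda|(1+\|\mathbb X_\varepsilon\|)\le1$ and take $\vartheta=3\Theta$. Then all bounds in this proof are polynomial in $\|\mathbb X_\varepsilon\|$. So there is a constant $C_1$ such that one can take $t_0=T$ whenever
$$|\lambda|\le\varrho(\mathbb X_\varepsilon):=C_1^{-1}(1+\|\mathbb X_\varepsilon\|)^{-C_1}.$$
On this complex disc $\Psi$ solves (2.1), is holomorphic in $\lambda$ and satisfies $\|\Psi\|_{\mathcal W}\le1/\varrho(\mathbb X_\varepsilon)$. It converges when $\mathbb X_\varepsilon$ does.

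### 5.2 Proof of Theorem 2.1

**Step 1: correctability.** Choose a sequence $\varepsilon\to0$ along which $\mathbb X_\varepsilon$ converges almost surely. By Fubini's theorem we can freeze the noise at negative times so that convergence holds for almost every $\xi\in\Omega$. This does not affect $\psi_\varepsilon$. Along this sequence, and with $\lambda=z^2$, define
$$\mathcal O_z=\lim_{\varepsilon\to0}z^n\psi_\varepsilon(f_1)\cdots\psi_\varepsilon(f_n)$$
where $\psi_\varepsilon$ converges in $\mathcal W$, and $\mathcal O_z=0$ elsewhere.

Given $R$ and $\eta$, put $\delta=\min(1/R,\eta/C_*)$. Let $K_t$ be the event that $\mathbb X_\varepsilon$ converges on $[0,t]$ to a limit of norm less than $M$. Choose $M$ such that $K=K_T$ has $\mathbb P(K^c)\le\eta/2$. Define $\mathbf A$ at time $t$ as the limit in Proposition 5.1 on $K_t$, and as $0$ outside $K_t$. These coefficients are non-anticipative and satisfy the hypotheses of Theorem 4.2 for every $\xi$, with a deterministic bound.

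Take $(v,k)$ from that theorem and set
$$\widetilde{\mathcal O}=1_K\prod_{i=1}^n(z\Psi+E^{-1}v)(f_i).$$
Properties 1–3 of Definition 3.1 hold. For property 4, let $z>0$, $\xi\in K$ and $g=za+h+z^2k$. Since $\rho_\varepsilon g\to g$ in $L^2$, Proposition 5.1 and Lemma 4.1 give
$$z\psi_\varepsilon(\xi+z^{-1}g)\to z\Psi+E^{-1}v\qquad\text{in }\mathcal W .$$
So $(\mathcal O_z)$ is correctable.

Now apply (3.5) to the indicator of the set where $\psi_\varepsilon$ fails to converge. Its right-hand side vanishes, so $\psi_\varepsilon$ converges almost surely. This holds along every sequence on which $\mathbb X_\varepsilon$ converges almost surely, which gives convergence in probability as $\varepsilon\to0$. Theorem 3.2 thus applies to $G(z)=z^n\omega_n(z^2)$, and item 1 follows.

**Step 2: the coefficients.** We return to the two-sided noise. By Remark 5.2 and Cauchy's estimates, $\|F_{j,\varepsilon}\|_{\mathcal W}\le\varrho(\mathbb X_\varepsilon)^{-j-1}$ and $F_{j,\varepsilon}$ converges in probability. So it converges in every $L^p(\mathbb P)$, $p<\infty$, to some $F_j$, and the limits (2.2) exist.

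On the event $\{\varrho(\mathbb X)\ge2\lambda\}$ we have $\psi=\sum_j\lambda^jF_j$, with $\|F_j\|_{\mathcal W}\le\varrho(\mathbb X)^{-j-1}$. The complement has probability $O(\lambda^N)$ for every $N$. Moreover, Step 1 applied to $2n$ functionals gives $\mathbb E\prod_i\psi(f_i)^2=O(\lambda^{-n})$ as $\lambda\downarrow0$. By the Cauchy–Schwarz inequality,
$$\omega_n(\lambda)=\sum_{j<N}\omega_{n,j}\lambda^j+O(\lambda^N)\qquad\text{as }\lambda\downarrow0 .$$
Hence $g_{n+2j}=\omega_{n,j}$ in (3.2), and all other coefficients vanish.

**Step 3: conclusion.** Use (3.2) at order $n+2N$ and divide by $z^n$. Since $(n+2N)^{(n+2N)/2}\le C^{N+1}N!$, this is (2.3). Cauchy's estimates on the discs of centre $\lambda>0$ and radius $\lambda/2$ give the formula for the derivatives. Item 3 follows from Theorem B.2, applied with every $R$. ∎

### 5.3 Sharpness of the factorial

For $d=1$ the counterterms converge, so $m$ can be chosen to cancel their limits.

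**Proposition 5.3.** *Let $d=1$ with this choice of $m$. Let $J=\psi^{\rm in}=0$ and $f_1=f_2=f$, where $\psi(f)=\int_{\mathbb T}\psi(T,x)\,dx$. Then $\mathscr B_2$ has a finite radius of convergence.*

*Proof.* The variable $(-1)^jF_j(f)$ is a homogeneous polynomial of degree $2j+1$ in $L^{-1}\xi$ with non-negative kernel, and $L^{-1}\xi$ has non-negative covariance. By Wick's theorem all terms of $\omega_{2,2j}$ in (2.2) are non-negative. Project $F_j(f)$ onto the Hermite polynomial of degree $2j+1$ in the standard Gaussian $\xi(T^{-1/2})$. This gives
$$\omega_{2,2j}\ge\mathbb E[F_j(f)^2]\ge(2j+1)!\,c_j(T)^2,$$
where $\sum_j\lambda^jc_j(t)$ is the formal solution of $y'=-\mu y-\lambda y^3+T^{-1/2}$, $y(0)=0$.

The functions $(-1)^jc_j$ are non-negative and non-decreasing. If $\sum_j\lambda^jc_j(T)$ were entire, this equation would have a bounded solution on $[0,T]$ for every $\lambda<0$. But its solution blows up before $T$ when $-\lambda$ is large. So $\limsup_j|c_j(T)|^{1/j}>0$, which proves the claim. ∎

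We have not proved the corresponding lower bound for $d=2,3$.

## Appendix A. Paraproducts

We use Bony's decomposition $fg=f\prec g+f\odot g+f\succ g$, with $f\prec g=\sum_{i<j-1}\Delta_if\Delta_jg$, and write $f\succeq g=fg-f\prec g$. Each statement below comes with the corresponding multilinear or locally Lipschitz bound.

**(A1)** [BCD, Ch. 2] Let $g\in\mathcal C^\gamma$. If $f\in L^p$, then $f\prec g\in B^\gamma_{p,\infty}$. Let now $f\in B^\beta_{p,\infty}$. Then $B^{\beta+\gamma}_{p,\infty}$ contains $f\prec g$ if $\beta<0$, $f\succ g$ if $\gamma<0$, and $f\odot g$ if $\beta+\gamma>0$.

**(A2)** [GIP] Let $f_i\in\mathcal C^{\beta_i}$ with $\beta_1\in(0,1)$ and $\beta_2+\beta_3<0<\beta_1+\beta_2+\beta_3$. Then $(f_1\prec f_2)\odot f_3-f_1(f_2\odot f_3)\in\mathcal C^{\beta_1+\beta_2+\beta_3}$.

**(A3)** [Bo, GIP] If $\chi$ is smooth and $f\in\mathcal C^\beta$ is real, with $\beta\in(0,1)$, then $\chi(f)-\chi'(f)\prec f\in\mathcal C^{2\beta}$.

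**(A4)** [Bo] If $f_1,f_2\in\mathcal C^\beta$ with $\beta\in(0,1)$, and $g\in\mathcal C^\gamma$, then $f_1\prec(f_2\prec g)-(f_1f_2)\prec g\in\mathcal C^{\beta+\gamma}$.

**(A5)** [CC, MW] For $\beta\in(0,1)$, $\delta\ge0$ and $0<t\le T$,
$$\|e^{t\Delta}(f\prec g)-f\prec e^{t\Delta}g\|_{\mathcal C^{\beta+\gamma+\delta}}\lesssim t^{-\delta/2}\|f\|_{\mathcal C^\beta}\|g\|_{\mathcal C^\gamma}.$$
We use this as follows. Let $D\in L^\infty\mathcal C^{1/2-\kappa}\cap C^{1/8}L^\infty$, and let $L_1Y=D\prec X_2$ with $Y(0)=D(0)\prec\Theta(0)$. In Duhamel's formula, commute the semigroup with $D(r)\prec$, and then replace $D(r)$ by $D(t)$. In $\mathcal C^{6/5}$ the two errors are $O((t-r)^{-0.86})$ and $O((t-r)^{-0.98})$, and those from the initial value are bounded. Hence $Y-D\prec\Theta\in L^\infty\mathcal C^{6/5}$.

## Appendix B. Gevrey Expansions

**Lemma B.1.** *Let $r_i=2^{-i}\sqrt R$, and let $G_i$ be holomorphic on $|z|<r_i$ for $i\ge0$, with $G_{-1}=0$. Suppose that $|G_i-G_{i-1}|\le Ce^{-c/r_i^2}$ on this disc, and that $|G-G_i|\le Ce^{-c/r_i^2}$ on $\Sigma_{R,r_i}$. Then $G$ satisfies a bound of the form (3.2) on $\Sigma_{R/4}$.*

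*Proof.* Let $D_i=G_i-G_{i-1}$, and let $g_j$ be the sum over $i$ of the $j$-th Taylor coefficients of the $D_i$. This sum converges by Cauchy's estimates. For $z\in\Sigma_{R/4}$ choose $I$ with $r_I/4<|z|\le r_I/2$. Denoting by $\mathsf T$ the Taylor polynomial of degree $N-1$,
$$G-\sum_{j<N}g_jz^j=(G-G_I)+\sum_{i\le I}(D_i-\mathsf TD_i)-\sum_{i>I}\mathsf TD_i .$$
By the hypotheses and Cauchy's estimates, each term with index $i$ is at most $2Ce^{-c/r_i^2}(4|z|/r_i)^N$. Finally $\sum_ir_i^{-N}e^{-c/r_i^2}\le C^{N+1}N^{N/2}$, with a new constant $C$. ∎

**Theorem B.2 (Nevanlinna, Sokal [S]).** *Let $\omega$ be holomorphic on $\{\operatorname{Re}\lambda^{-1}>R^{-1}\}$ and satisfy there $|\omega(\lambda)-\sum_{j<N}c_j\lambda^j|\le C^{N+1}N!\,|\lambda|^N$ for all $N$. Then $\mathscr B(u)=\sum_jc_ju^j/j!$ continues analytically to $\{\operatorname{dist}(u,[0,\infty))<1/C\}$. On $[0,\infty)$ it is $O(e^{u/R'})$ for every $R'<R$, and $\omega(\lambda)=\lambda^{-1}\int_0^\infty e^{-u/\lambda}\mathscr B(u)\,du$ whenever $\operatorname{Re}\lambda^{-1}>R^{-1}$.*
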